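\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\NN}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\bb}{\bar\beta}
\newcommand{\odd}{\mathrm{odd}}
\allowdisplaybreaks[1]
\title[Generalized Ces\`aro matrices of complex order]{Hyponormality and subnormality of generalized Ces\`aro matrices of complex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M_{\alpha,\beta}$ be the generalized Ces\`aro matrix with parameter $\alpha>-1$ and complex order $\beta\ne0$. It is bounded on $\ell^2(\mathbb N_0)$ exactly when $\operatorname{Re}\beta\ge0$. We prove that, throughout this range, it is hyponormal if and only if $\alpha\ge0$. This was known for positive integer orders, by a computer-assisted argument of Ma. Our proof needs no computer: the self-commutator is expanded in Jacobi polynomials, and its negative part is dominated by a Hilbert matrix. The constant $1/36$ in Ma's weighted lower bound becomes $3/10$ for all real orders and $1/8$ for all complex orders. We also show that for noninteger $\alpha>0$ no sufficiently high power of $M_{\alpha,\beta}$ is hyponormal. Hence $M_{\alpha,\beta}$ is subnormal if and only if $\alpha$ is a nonnegative integer, and the hyponormality theorem does not extend to all generalized Hausdorff means.
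\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\alpha>-1$, and let $\beta\neq0$ be a complex number with $b:=\re\beta\ge0$. The generalized Ces\`aro matrix $M=M_{\alpha,\beta}$ is lower triangular, with entries
\begin{equation}\label{eq:matrix}
 M_{nj}=d_nA_\beta(n-j),\qquad
 d_n=\frac{\Gamma(\beta+1)\Gamma(n+\alpha+1)}{\Gamma(n+\alpha+\beta+1)},\qquad
 A_\beta(t)=\frac{\Gamma(t+\beta)}{\Gamma(\beta)\Gamma(t+1)}
\end{equation}
for $0\le j\le n$. For real $\beta$ this is the matrix $(C^{(\alpha)},\beta)$ of \cite{R18,R19}. The restriction on $\beta$ loses nothing. Order zero gives the identity, and if $\re\beta<0$ the diagonal $(d_n)$, when defined, is unbounded. We write $[M^*,M]=M^*M-MM^*$, so that hyponormality means $[M^*,M]\ge0$.

Hyponormality at order one for $\alpha\ge0$ is well known; see \cite{R18}. Rhaly treated orders two and three for part of this parameter range \cite{R18,R19}. Recently Ma \cite{Ma} proved, for every positive integer $m$, that $M_{\alpha,m}$ is hyponormal exactly when $\alpha\ge0$. That proof uses a defect operator which is a rank-$m$ perturbation of a diagonal one, and it relies on computer certificates for the orders below $32768$.

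At $\alpha=0$ the matrix is a Hausdorff matrix. Following the work of Kriete and Trutt \cite{KT}, Sharma proved that every Hausdorff matrix bounded on $\ell^2$ is subnormal \cite[Theorem 2]{Sh}. At order one and for $\alpha\ge0$, subnormality holds precisely for integer $\alpha$; see \cite{GRT,RT19}. Thus the open cases are those of noninteger $\alpha$.

For $y>-1$ put
\begin{equation}\label{eq:P}
 P(y)=\frac{|\Gamma(y+1+\beta)|^2}{\Gamma(y+1)\Gamma(y+1+2b)},\qquad r(y)=1-P(y),\qquad
 R=R_{\alpha,\beta}=\diag\bigl(r(n+\alpha)\bigr)_{n\ge0}.
\end{equation}
We shall see that $0<r(y)<1$. For integer orders $R$ is the weight used in \cite{Ma}.

\begin{theorem}\label{thm:main}
Let $\alpha>-1$, $\beta\ne0$ and $\re\beta\ge0$. Then $M=M_{\alpha,\beta}$ is bounded on $\ell^2(\NN_0)$, and it is hyponormal if and only if $\alpha\ge0$. For $\alpha\ge0$,
\begin{equation}\label{eq:main}
 [M^*,M]\ge\tfrac18\,M^*RM.
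\end{equation}
If $\beta$ is real, $\frac18$ can be replaced by $\frac3{10}$.
\end{theorem}

The theorem of \cite{Ma} is the case $\beta\in\NN$, with the constant $1/36$. Our constants are not claimed to be best possible, but $1$ is not admissible (Remark~\ref{rem:one}).

In view of Sharma's theorem, one may ask whether Theorem~\ref{thm:main} holds for all bounded generalized Hausdorff matrices with $\alpha\ge0$. It does not.

\begin{theorem}\label{thm:powers}
Let $\beta\ne0$ and $\re\beta\ge0$. If $\alpha>0$ is not an integer, then $M_{\alpha,\beta}^N$ fails to be hyponormal for all sufficiently large $N$. For $\alpha>-1$, the operator $M_{\alpha,\beta}$ is subnormal if and only if $\alpha\in\NN_0$.
\end{theorem}

For real $\beta>0$, the power $M_{\alpha,\beta}^N$ is the generalized Hausdorff matrix generated by a probability measure, namely the law of a product of $N$ independent $\operatorname{Beta}(1,\beta)$ variables. For $\beta=1$ these are the generalized H\"older means.

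The outline of the proof of Theorem~\ref{thm:main} comes from \cite{Ma}. We take from there the splitting of the defect into a diagonal part and rank-one terms of alternating sign, the use of a positive series for their coefficients, the passage from $\alpha$ to $\alpha+1$, and the logarithmic test for $\alpha<0$. Two things are new. First, the defect formula holds at every complex order, where the sum is in general infinite. Second, we bound the operator norm of the negative part, whereas \cite{Ma} bounds its trace. This is done by an entrywise comparison with the case $\alpha=0$, where the relevant Gram matrix has a closed form.

We denote by $c_{00}$ the finitely supported sequences and by $(z)_q$ the rising factorial. Standard facts on gamma and hypergeometric functions, including Euler's integral and Gauss's sum, are taken from \cite{DLMF}.

\section{Telescoping and a defect formula of arbitrary order}\label{sec:defect}
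\subsection{Boundedness and the diagonal weight}
If $b>0$, then $|M_{nj}|\le C(n-j+1)^{b-1}(n+1)^{-b}$, and Schur's test with the sequence $(n+1)^{-1/2}$ shows that $M$ is bounded. If $b=0$, then $M$ is the product of the bounded diagonal matrix $\diag(d_n)$ and the Toeplitz matrix of $(1-z)^{-\beta}$. This function is bounded in the unit disc.

Gauss's sum gives $1/P(y)={}_2F_1(-\beta,-\bb;y+1;1)$, that is,
\begin{equation}\label{eq:phi}
 \phi(y):=\frac{r(y)}{P(y)}=\sum_{q\ge1}\frac{|(-\beta)_q|^2}{q!\,(y+1)_q}.
\end{equation}
Hence $0<r<1$, the function $r$ is decreasing, $(y+1)\phi(y)$ is nonincreasing, and $r(y)=O(1/y)$ as $y\to\infty$.

\subsection{A difference equation in the parameter}
Fix $i,j\in\NN_0$. For $\re s>s_0:=-1-\min(i,j)$, write $p=i+s+1$, $q=j+s+1$, and define $T(s)=\sum_{n\ge\max(i,j)}t_n(s)$, where
\[
 t_n(s)=\frac{\Gamma(p+\beta)\Gamma(q+\bb)}{\Gamma(p)\Gamma(q)}\,
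 A_{\bb}(n-i)A_\beta(n-j)\,\frac{\Gamma(n+s+1)}{\Gamma(n+s+1+2b)}.
\]
The terms are $O(n^{-2})$. By Stirling's formula, $T$ is holomorphic and has polynomial growth in each closed vertical strip of this half-plane.

\begin{lemma}\label{lem:T}
One has
\begin{align}
 T(s+1)-T(s)&=A_\beta(i+s+1)A_{\bb}(j+s+1),\label{eq:diff}\\
 \bigl([M^*,M]-M^*RM\bigr)_{ij}&=d_i\bar d_j\bigl(T(\alpha)-T(0)\bigr).\label{eq:TT}
\end{align}
\end{lemma}
\begin{proof}
We telescope in the manner of Wilf and Zeilberger. Let $u_n=(n-i)(n-j)t_n(s)/(pq)$ and $Y=n+s+1$. Both $t_n(s+1)-t_n(s)$ and $u_{n+1}-u_n$ equal
\[
 t_n(s)\,\frac{Y(p\bb+q\beta+|\beta|^2)-2b\,pq}{pq\,(Y+2b)}.
\]
Since $u_{\max(i,j)}=0$ and $u_n\to A_\beta(p)A_{\bb}(q)$, this proves \eqref{eq:diff}.

Next, $T(s)\to0$ as $s\downarrow s_0$. Indeed, if $i\ne j$, then $1/(\Gamma(p)\Gamma(q))$ vanishes at $s_0$ and the other factors are regular. If $i=j$, it has a double zero, and the only singularity of the other factors is a simple pole in the term $n=i$. Summing \eqref{eq:diff} therefore gives
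\[
 d_i\bar d_jT(0)=d_i\bar d_j\sum_{l=0}^{\min(i,j)}A_\beta(i-l)A_{\bb}(j-l)=(MM^*)_{ij}.
\]
Finally, $d_i\bar d_jT(\alpha)=(M^*(I-R)M)_{ij}$ directly from \eqref{eq:matrix} and \eqref{eq:P}.
\end{proof}

In particular $[M^*,M]=M^*RM$ when $\alpha=0$. For real orders, this is the interrupter formula of Le and Rhaly \cite{LR}.

\subsection{Expansion in Jacobi polynomials}
For $|\alpha|<1$, let $\mu_\alpha$ be the $\operatorname{Beta}(1+\alpha,1-\alpha)$ distribution,
\[
 \mathrm d\mu_\alpha(\tau)=\frac{\sin\pi\alpha}{\pi\alpha}\Bigl(\frac{\tau}{1-\tau}\Bigr)^{\alpha}\dd\tau,\qquad0<\tau<1,
\]
so that $\mu_0$ is Lebesgue measure. Write $\langle\cdot,\cdot\rangle_\alpha$ for the inner product of $L^2(\mu_\alpha)$, and $p_0,p_1,\ldots$ for its orthonormal polynomials with positive leading coefficients. For $y>0$ put
\begin{equation}\label{eq:g}
 g_y(\tau)=\bb\int_0^1(1-u)^y(1-u\tau)^{\bb-1}\dd u
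 =\frac{\bb}{y+1}\sum_{q\ge0}\frac{(1-\bb)_q}{(y+2)_q}\,\tau^q.
\end{equation}
The series converges absolutely on $[0,1]$.

\begin{theorem}[Defect formula]\label{thm:defect}
Let $0<|\alpha|<1$ and $x\in c_{00}$, with $x_0=0$ if $\alpha<0$. Put $g=\sum_jx_jg_{j+\alpha}$. Then
\begin{equation}\label{eq:defect}
 \langle[M^*,M]x,x\rangle=\langle RMx,Mx\rangle+\alpha\sum_{k\ge0}(-1)^k|\langle g,p_k\rangle_\alpha|^2.
\end{equation}
\end{theorem}
\begin{proof}
Let $c=(\alpha-1)/2\in(-1,0)$. The function
\[
 \pi\cot\pi(s-\alpha)-\pi\cot\pi s=\frac{\pi\sin\pi\alpha}{\sin\pi s\,\sin\pi(s-\alpha)}
\]
has period one and decays exponentially in the imaginary direction. Its only poles in $c\le\re s\le c+1$ are $0$ and $\alpha$. On $\re s=c$ its denominator equals $|\sin\pi s|^2$. Multiply it by $T(s)$ and apply the residue theorem in this strip. With \eqref{eq:diff} we obtain
\begin{equation}\label{eq:barnes}
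 T(\alpha)-T(0)=\alpha\int_{\mathbb R}A_\beta(i+c+\mathrm it+1)\,A_{\bb}(j+c+\mathrm it+1)\dd\nu(t),
\end{equation}
where
\[
 \mathrm d\nu(t)=\frac{\sin\pi\alpha}{2\alpha}\,\frac{\mathrm dt}{|\sin\pi(c+\mathrm it)|^2}.
\]

For bounded $h$ and $-1<\re s<0$, set
\[
 \cT h(s)=-\frac{\sin\pi s}{\pi}\int_0^1\tau^s(1-\tau)^{-s-1}h(\tau)\dd\tau.
\]
Then $\cT(\tau^q)=(s+1)_q/q!$. By \eqref{eq:g} and Gauss's sum,
\[
 \cT g_{j+\alpha}(s)=\frac{\bb}{j+\alpha+1}\,{}_2F_1(1-\bb,s+1;j+\alpha+2;1)=\bar d_j\,A_{\bb}(j+\alpha-s).
\]
Since $\alpha-c=c+1$, equations \eqref{eq:TT} and \eqref{eq:barnes} give
\begin{equation}\label{eq:reflect}
 \langle[M^*,M]x,x\rangle-\langle RMx,Mx\rangle
 =\alpha\int_{\mathbb R}\cT g(c-\mathrm it)\,\overline{\cT g(c+\mathrm it)}\dd\nu(t).
\end{equation}

Plancherel's theorem in the variable $\log(\tau/(1-\tau))$ shows that $h\mapsto\cT h(c+\mathrm it)$ extends to an isometry from $L^2(\mu_\alpha)$ into $L^2(\nu)$. This map preserves the degree of polynomials. It therefore sends the $p_k$ to orthonormal polynomials for $\nu$. (This is the known passage from Jacobi to continuous Hahn polynomials; see \cite{Ko}.) As $\nu$ is even, the image of $p_k$ has parity $(-1)^k$. Expanding $g$ in the basis $(p_k)$ turns \eqref{eq:reflect} into \eqref{eq:defect}.
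\end{proof}

\subsection{The rank-one vectors}
From here to the end of Section~\ref{sec:compare} we assume $b>0$. For $y\ge0$ define
\begin{equation}\label{eq:Phi}
 \Phi_y(\tau)=\frac{\bb}{y+1+\beta}\,{}_2F_1(1-\bb,1+\beta;y+2+\beta;\tau).
\end{equation}
This series also converges absolutely on $[0,1]$. For $\alpha>0$, Euler's integral gives
\[
 M_{nj}\Phi_{n+\alpha}(\tau)=\bb A_\beta(n-j)\int_0^1u^\beta(1-u)^{n+\alpha}(1-u\tau)^{\bb-1}\dd u.
\]
The right side is $O(n^{-2})$ uniformly in $\tau$, and $\sum_lA_\beta(l)(1-u)^l=u^{-\beta}$. Hence, for $0<\alpha<1$, the function $g$ of Theorem~\ref{thm:defect} is the uniformly convergent sum
\begin{equation}\label{eq:gPhi}
 g=\sum_{n\ge0}(Mx)_n\Phi_{n+\alpha}.
\end{equation}
For real $n\ge0$ and $0\le\alpha<1$, put $v_k(n;\alpha)=\langle\Phi_{n+\alpha},p_k\rangle_\alpha$.

We use Thomae's relation \cite[16.4.11]{DLMF}: if $\sigma=e_1+e_2-a_1-a_2-a_3$ and $e_2-a_1$ have positive real parts, then
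\begin{equation}\label{eq:thomae}
 {}_3F_2\Bigl({a_1,a_2,a_3\atop e_1,e_2};1\Bigr)
 =\frac{\Gamma(e_2)\Gamma(\sigma)}{\Gamma(e_2-a_1)\Gamma(\sigma+a_1)}\,
 {}_3F_2\Bigl({a_1,e_1-a_2,e_1-a_3\atop e_1,\sigma+a_1};1\Bigr).
\end{equation}

\begin{lemma}\label{lem:v}
Define the positive quantity
\begin{equation}\label{eq:Y}
 Y_{k,n}(\alpha)=\frac{|\Gamma(n+1+\alpha+\beta)\Gamma(n+1+\beta)|}{\Gamma(n+1+\alpha+2b)\Gamma(n+k+2)}
 \sum_{q\ge0}\frac{|(k+1-\beta)_q|^2\,(k+1-\alpha)_q}{q!\,(2k+2)_q\,(n+k+2)_q}.
\end{equation}
There are constants $C_k$, independent of $n$ and $\alpha$, such that
\begin{equation}\label{eq:vY}
 |v_k(n;\alpha)|^2=C_k\prod_{j=1}^k\Bigl(1-\frac{\alpha^2}{j^2}\Bigr)Y_{k,n}(\alpha)^2.
\end{equation}
Moreover, $v_k(n;0)$ is $Y_{k,n}(0)$ times a complex number independent of $n$.
\end{lemma}
\begin{proof}
Let $U\sim\operatorname{Beta}(k+1+\alpha,k+1-\alpha)$. Rodrigues' formula gives, for an absolutely convergent power series $h$,
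\[
 \langle h,p_k\rangle_\alpha=\Bigl(\frac{(1+\alpha)_k(1-\alpha)_k}{(2k)!\,(2k+1)!}\Bigr)^{1/2}\mathbb E\,h^{(k)}(U).
\]
With $y=n+\alpha$, termwise integration gives
\[
 \mathbb E\,\Phi_y^{(k)}(U)=\frac{\bb(1-\bb)_k(1+\beta)_k}{(y+1+\beta)_{k+1}}\,
 {}_3F_2\Bigl({k+1-\bb,\ k+1+\beta,\ k+1+\alpha\atop2k+2,\ y+k+2+\beta};1\Bigr).
\]
Apply \eqref{eq:thomae} with the parameters in this order, so that $\sigma=n+1+\bb$. The result is
\[
 \bb(1-\bb)_k(1+\beta)_k\,\frac{\Gamma(y+1+\beta)\Gamma(n+1+\bb)}{\Gamma(y+1+2b)\Gamma(n+k+2)}
\]
times the series in \eqref{eq:Y}. Both assertions follow.
\end{proof}

\section{The unshifted Gram matrix and Hilbert's inequality}\label{sec:gram}
For real $y,y'\ge0$ let
\[
 \cG(y,y')=\sum_{k\ \odd}|v_k(y;0)|\,|v_k(y';0)|\ge0.
\]

\begin{proposition}\label{prop:gram}
With the last quotient read as $P'(y)$ when $y=y'$,
\begin{equation}\label{eq:gram}
 2\cG(y,y')=\frac{1-P(y)P(y')}{y+y'+1+2b}-\frac{P(y)-P(y')}{y-y'}.
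\end{equation}
\end{proposition}
\begin{proof}
Let $\Psi_y(\tau)={}_2F_1(-\bb,\beta;y+1+\beta;\tau)$. Then $\Psi_y(0)=1$, and $\Psi_y(1)=P(y)$ by Gauss's sum. Differentiation and the hypergeometric equation give
\[
 \Psi_y'=-\beta\Phi_y,\qquad
 \tau(1-\tau)\Phi_y'=\bb\Psi_y-\bigl(y+(1-\tau)(1+\beta)+\tau\bb\bigr)\Phi_y.
\]
Write $\widetilde h(\tau)=\overline{h(1-\tau)}$. The two equations imply
\begin{align*}
 \bigl(\Psi_y\overline{\Psi_{y'}}+\tau(1-\tau)\Phi_y\overline{\Phi_{y'}}\bigr)'&=-(y+y'+1+2b)\,\Phi_y\overline{\Phi_{y'}},\\
 \bigl(\Psi_y\widetilde\Psi_{y'}-\tau(1-\tau)\Phi_y\widetilde\Phi_{y'}\bigr)'&=(y-y')\,\Phi_y\widetilde\Phi_{y'}.
\end{align*}
Integrating over $[0,1]$, and using continuity when $y=y'$, we get
\begin{equation}\label{eq:two}
 \int_0^1\Phi_y\overline{\Phi_{y'}}\dd\tau=\frac{1-P(y)P(y')}{y+y'+1+2b},\qquad
 \int_0^1\Phi_y\widetilde\Phi_{y'}\dd\tau=\frac{P(y)-P(y')}{y-y'}.
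\end{equation}
For $\alpha=0$ one has $p_k(1-\tau)=(-1)^kp_k(\tau)$. By Parseval's identity, the difference of the two integrals is $2\sum_{k\ \odd}v_k(y;0)\overline{v_k(y';0)}$. Each summand is nonnegative by Lemma~\ref{lem:v}.
\end{proof}

The positivity of $\cG$ yields the estimates we need for the weight. Put
\begin{equation}\label{eq:delta}
 \delta_n=\frac1{2n+|1+\beta|^2}\in(0,1].
\end{equation}

\begin{lemma}\label{lem:weight}
The function $(2y+1)r(y)$ is nondecreasing on $[0,\infty)$. For $n,\alpha\ge0$,
\begin{equation}\label{eq:rshift}
 \frac{r(n)}{r(n+\alpha)}\le1+2\alpha\delta_n.
\end{equation}
\end{lemma}
\begin{proof}
From $\cG(y,y)\ge0$ we get $0\le-r'=P'\le2r/(2y+1)$. This is the first assertion.

Since $\int_0^1\Phi_y=r(y)/\beta$, the Cauchy--Schwarz inequality and \eqref{eq:two} give $r^2/|\beta|^2\le r(2-r)/(2y+1+2b)$. Equivalently, $r(y)\le2|\beta|^2\delta_y$. It therefore suffices to prove $(1/r)'\le|\beta|^{-2}$, that is,
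\[
 D(y):=\frac{r(y)^2}{|\beta|^2}-P'(y)\ge0.
\]
Let $\gamma=|y+1+\beta|$, $\kappa(y)=1-|\beta|^2/\gamma^2\in(0,1)$ and $P_1=P(y+1)$. Then $P(y)=\kappa P_1$ and $\kappa'=2(y+1+b)(1-\kappa)/\gamma^2$. Hence
\[
 D(y)-\kappa D(y+1)=\frac{1-\kappa P_1^2}{\gamma^2}-\kappa'P_1
 =\frac{4(y+1+b)}{\gamma^2}\,\cG(y,y+1)\ge0.
\]
Iterate this inequality and use $D(y)\to0$ as $y\to\infty$.
\end{proof}

\begin{lemma}\label{lem:hilbert}
For $n,n'\in\NN_0$,
\begin{equation}\label{eq:hilbert}
 \cG(n,n')\le\frac{\sqrt{r(n)r(n')}}{2(n+n'+1)}.
\end{equation}
\end{lemma}
\begin{proof}
Assume $n\le n'$, and put $L=n+n'+2$, $r_1=r(n)$, $r_2=r(n')$. Since $(y+1)\phi(y)$ is nonincreasing,
\[
 L\bigl(\phi(n)-\phi(n')\bigr)\ge(n'-n)\bigl(\phi(n)+\phi(n')\bigr).
\]
Multiplication by $P(n)P(n')$ gives
\[
 \frac{P(n')-P(n)}{n'-n}\ge\frac{r_1+r_2-2r_1r_2}{L}.
\]
This holds for real $n<n'$, and so also in the limit $n=n'$. Insert it in \eqref{eq:gram} and discard $2b$ from the first denominator:
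\[
 2(L-1)\cG(n,n')\le\Bigl(1-\frac2L\Bigr)r_1r_2+\frac{r_1+r_2}L.
\]
Let $s=\sqrt{r_2/r_1}\le1$. Then $\sqrt{r_1r_2}\le s$, and Lemma~\ref{lem:weight} gives $1/s\le\sqrt{2n'+1}\le L-1$. Consequently
\[
 \frac{2(L-1)\cG(n,n')}{\sqrt{r_1r_2}}\le\Bigl(1-\frac2L\Bigr)s+\frac{s+1/s}L
 =s+(1-s)\frac{1+1/s}{L}\le1.\qedhere
\]
\end{proof}

\section{Comparison with the unshifted coefficients}\label{sec:compare}
Fix $k\ge1$ and $n\in\NN_0$. Write $Y=Y_{k,n}$ and $\delta=\delta_n$. Formula \eqref{eq:Y} defines $Y$ on the closed interval $[0,1]$. We compare its endpoint values and then interpolate.

\subsection{The endpoint estimate}
\begin{lemma}\label{lem:endpoint}
One has $Y(1)\le Y(0)/(1+\delta)$.
\end{lemma}
\begin{proof}
Let $c_q$ be the terms of the series in \eqref{eq:Y} at $\alpha=0$. At $\alpha=1$ the terms are $c_qk/(k+q)$. Put $S_q=c_q\,q(n+k+1+q)/(k+q)$. Then $S_0=0$, and $S_q\to0$ because $c_q=O(q^{-n-2-2b})$. Using the ratio $c_{q+1}/c_q$, we find
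\begin{align*}
 S_q&=c_q\Bigl(q+n+1-\frac{k(n+1)}{k+q}\Bigr),\\
 S_{q+1}&=c_q\frac{|k+1+q-\beta|^2}{2k+2+q}=c_q\Bigl(q-2b+\frac{|k+1+\beta|^2}{2k+2+q}\Bigr).
\end{align*}
Put $B=|k+1+\beta|^2/(2k+2)$. Summing $S_{q+1}-S_q$ gives
\[
 (n+1+2b)\sum_qc_q=\sum_qc_q\Bigl(\frac{k(n+1)}{k+q}+B\frac{2k+2}{2k+2+q}\Bigr)
 \ge(n+1+B)\sum_qc_q\frac k{k+q}.
\]
With $\varrho=|1+\beta|\ge1$, it follows that
\[
 \frac{Y(1)}{Y(0)}\le\frac{|n+1+\beta|}{n+1+B}\le\frac{n+\varrho}{n+1+B}.
\]
It remains to check that $1+B-\varrho\ge(n+\varrho)\delta$. The right side is at most $\max(1/2,1/\varrho)$. Since $|k+1+\beta|^2\ge(k+1)^2+\varrho^2-1$,
\[
 1+B-\varrho\ge1+\frac{(k+1-\varrho)^2-1}{2k+2}.
\]
This is at least $3/4$, which settles the case $\varrho\ge2$. If $\varrho\le2$, then $(k+1-\varrho)^2\ge(2-\varrho)^2\ge1-2(\varrho-1)$. The expression is then at least $1-(\varrho-1)/(k+1)\ge1/\varrho$.
\end{proof}

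\subsection{Interpolation}
Set
\[
 W_k(\alpha)=\frac{\Gamma(k+1+\alpha)\Gamma(k+1-\alpha)}{(k!)^2}=\prod_{j>k}\Bigl(1-\frac{\alpha^2}{j^2}\Bigr)^{-1}.
\]
This function is log-convex on $[0,1]$, with $W_k(0)=1$ and $W_k(1)=1+1/k$.

\begin{lemma}\label{lem:convex}
The function $W_kY$ is log-convex on $[0,1]$. If $\beta$ is real, $Y$ is convex there.
\end{lemma}
\begin{proof}
Apply \eqref{eq:thomae} to the series in \eqref{eq:Y}, with $a_1=k+1-\alpha$, $e_1=n+k+2$ and $e_2=2k+2$. Here $\sigma=n+1+\alpha+2b$. We obtain
\[
 W_k(\alpha)Y(\alpha)=C\,|\Gamma(n+1+\alpha+\beta)|
 \sum_{q\ge0}\frac{|(n+1+\beta)_q|^2\,\Gamma(k+1+q-\alpha)}{q!\,(n+k+2)_q\,(n+k+2+2b)_q},
\]
with $C>0$ independent of $\alpha$. The sum is log-convex, since each term is.

Let $\psi=\Gamma'/\Gamma$. The second derivative of $\log|\Gamma(z+\alpha)|$ in $\alpha$ is $\re\psi'(z+\alpha)$. The harmonic function $\re\psi'$ is bounded on $\re z\ge1/2$. By the reflection formula its boundary values are $\pi^2/(2\cosh^2\pi t)$, so it is positive in that half-plane. This proves the first assertion.

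For real $\beta$, the quotient $\Gamma(n+1+\alpha+\beta)/\Gamma(n+1+\alpha+2\beta)$ is positive, nonincreasing and convex in $\alpha$, by the beta integral. The same holds for each $(k+1-\alpha)_q$. These properties are preserved by products and by the positive sum in \eqref{eq:Y}.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\theta=7/10$ if $\beta$ is real, and $\theta=7/8$ otherwise. For odd $k$, $n\in\NN_0$ and $0<\alpha<1$,
\begin{equation}\label{eq:compare}
 \frac{\alpha|v_k(n;\alpha)|^2}{r(n+\alpha)}\le\frac{2\theta}\pi\,\frac{|v_k(n;0)|^2}{r(n)}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:vY} and \eqref{eq:rshift}, it suffices to show that
\[
 \Theta:=\frac\pi2\,\alpha\prod_{j=1}^k\Bigl(1-\frac{\alpha^2}{j^2}\Bigr)\frac{Y(\alpha)^2}{Y(0)^2}(1+2\alpha\delta)\le\theta.
\]

\smallskip\noindent\emph{Real orders.}
Lemmas~\ref{lem:endpoint} and \ref{lem:convex} give $Y(\alpha)/Y(0)\le1-\alpha\delta/(1+\delta)\le1-\alpha\delta/2$. The maximum of $(1+2t)(1-t/2)^2$ on $[0,1]$ is $125/108$, attained at $t=1/3$. Also $\alpha(1-\alpha^2)\le2/(3\sqrt3)$. Thus
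\[
 \Theta\le\frac{125\pi}{324\sqrt3}=0.6997\ldots<\frac7{10}.
\]

\smallskip\noindent\emph{Complex orders.}
The same two lemmas give
\[
 W_k(\alpha)\frac{Y(\alpha)}{Y(0)}\le\Bigl(\frac{1+1/k}{1+\delta}\Bigr)^\alpha.
\]
By the sine product, $\pi\alpha\prod_{j\le k}(1-\alpha^2/j^2)=W_k(\alpha)\sin\pi\alpha$. Hence
\[
 \Theta\le\frac{\sin\pi\alpha}2\cdot\frac{(1+1/k)^{2\alpha}}{W_k(\alpha)}\cdot\frac{1+2\alpha\delta}{(1+\delta)^{2\alpha}}.
\]
The middle factor is largest at $k=1$: for $k\ge3$ it is at most $(16/9)^\alpha\le4^\alpha/W_1(\alpha)$, because $W_1(\alpha)\le2^\alpha$. The last factor is at most $1$ if $\alpha\ge1/2$. If $\alpha\le1/2$, it is nondecreasing in $\delta$, and so at most $(1+2\alpha)4^{-\alpha}$. Therefore
\begin{equation}\label{eq:Theta}
 \Theta\le\frac{\sin\pi\alpha\,\max(4^\alpha,1+2\alpha)}{2W_1(\alpha)}.
\end{equation}
Write $\alpha=\frac12+s$. We have
\[
 \sin\pi\alpha\le e^{-\pi^2s^2/2}\le e^{-4.9s^2},\qquad
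 W_1(\alpha)\ge e^{(\pi^2/6-1)\alpha^2}\ge e^{0.64\alpha^2},
\]
and $\frac12\max(4^\alpha,1+2\alpha)\le\max(4^s,e^s)$. Since $\log4<1.39$,
\[
 \log\Theta\le-0.16+0.75|s|-5.54s^2<-0.134<\log\frac78.\qedhere
\]
\end{proof}

\section{Proof of the hyponormality theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $0\le\alpha<1$.}
The case $\alpha=0$ is contained in Lemma~\ref{lem:T}. Let $0<\alpha<1$, and first let $b>0$. For $x\in c_{00}$ put $\xi_n=\sqrt{r(n+\alpha)}\,|(Mx)_n|$, so that $\sum\xi_n^2=\langle RMx,Mx\rangle$. By \eqref{eq:gPhi}, Proposition~\ref{prop:compare} and Lemma~\ref{lem:hilbert},
\begin{align*}
 \alpha\sum_{k\ \odd}|\langle g,p_k\rangle_\alpha|^2
 &\le\frac{2\theta}\pi\sum_{k\ \odd}\Bigl(\sum_n\frac{|v_k(n;0)|}{\sqrt{r(n)}}\,\xi_n\Bigr)^2\\
 &\le\frac\theta\pi\sum_{n,n'\ge0}\frac{\xi_n\xi_{n'}}{n+n'+1}\le\theta\sum_n\xi_n^2.
\end{align*}
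The last step is Hilbert's inequality \cite[Chapter IX]{HLP}. The even terms in \eqref{eq:defect} are nonnegative, so $[M^*,M]\ge(1-\theta)M^*RM$.

If $b=0$, replace $\beta$ by $\beta+\varepsilon$ and let $\varepsilon\downarrow0$. The entries of the $j$th column are bounded by $C_j/(n+1)$, uniformly in $0\le\varepsilon\le1$. For $x\in c_{00}$, both quadratic forms in \eqref{eq:main} therefore converge, and the inequality persists.

\smallskip\noindent\emph{Step 2: $\alpha\ge1$.}
Let $S$ be the unilateral shift, $M'=M_{\alpha+1,\beta}$ and $R'=R_{\alpha+1,\beta}$. Then
\begin{equation}\label{eq:shift}
 MS=SM',\qquad RS=SR'.
\end{equation}
Thus $\|M'x\|=\|MSx\|$, $\|M'^*x\|\le\|M^*Sx\|$ and $\langle R'M'x,M'x\rangle=\langle RMSx,MSx\rangle$. The weighted inequality passes from $\alpha$ to $\alpha+1$ with the same constant, and so holds for all $\alpha\ge0$.

\smallskip\noindent\emph{Step 3: $-1<\alpha<0$.}
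Take $x=\sum_{N\le j<N^2}e_j$ in Theorem~\ref{thm:defect}. By the series in \eqref{eq:g}, $yg_y\to\bb$ uniformly on $[0,1]$ as $y\to\infty$. Hence $g/\log N\to\bb$ uniformly, and
\[
 \sum_k(-1)^k|\langle g,p_k\rangle_\alpha|^2=\bigl(|\beta|^2+o(1)\bigr)\log^2N.
\]
Since $\sum_{l=0}^LA_\beta(l)=A_{\beta+1}(L)=O((L+1)^b)$, the entries $(Mx)_n$ are bounded uniformly in $n$ and $N$. For $n\ge2N^2$ they are $O(N^2/n)$. As $r(y)=O(1/y)$, it follows that $\langle RMx,Mx\rangle=O(\log N)$. Because $\alpha<0$, the right side of \eqref{eq:defect} is negative for large $N$.
\end{proof}

\begin{remark}\label{rem:one}
Let $\beta=2$ and $0<\alpha<1$. Then $g_\alpha$ and $g_{1+\alpha}$ are linearly independent affine functions, so some $x\in c_{00}$ has $g=p_1$. By \eqref{eq:defect}, the inequality $[M^*,M]\ge M^*RM$ is false. On the other hand, \eqref{eq:Theta} shows that the best constant in \eqref{eq:main} is at least $1-O(|\sin\pi\alpha|)$, uniformly in $\alpha\ge0$ and $\beta$.
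\end{remark}

\section{Powers and subnormality}\label{sec:powers}
In this section $\alpha>0$ is not an integer, $a=\alpha+1$, and again $b\ge0$. The symbol $\int_{(c)}$ denotes integration upward along the line with real part $c$.

\subsection{The matrix as a multiplier}
We use Newton series, as in the Kriete--Trutt model for the Ces\`aro operator \cite{KT}. For a function $F$ defined on $a+\NN_0$, put
\[
 \widehat F_n=\frac{(a)_n}{n!}\sum_{j=0}^n(-1)^j\binom njF(a+j).
\]
Then
\begin{equation}\label{eq:mult}
 M\widehat F=\widehat{fF},\qquad f(z)=\frac{\Gamma(\beta+1)\Gamma(z)}{\Gamma(z+\beta)}.
\end{equation}
It is enough to check this for the indicator of a point $a+j$. In that case $\widehat F_n$ is a constant multiple of $A_{a+j}(n-j)$ for $n\ge j$ and vanishes for $n<j$. The claim follows from Vandermonde's convolution and the identity $d_nA_{a+j+\beta}(n-j)=f(a+j)A_{a+j}(n-j)$.

The function $f$ is holomorphic and has no zeros in $\re z>0$, and $|f(z)|\asymp|z|^{-b}$ for $\re z\ge1/8$. Also $|f|$ is strictly decreasing on $(0,\infty)$, because
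\[
 \re\psi(x+\beta)-\psi(x)=\int_0^\infty e^{-xt}\,\frac{1-\re e^{-\beta t}}{1-e^{-t}}\dd t>0.
\]

Call $F$ \emph{admissible} if it is holomorphic in $\re z>0$ and $O(|z|^{-2})$ for $\re z\ge1/8$. For such $F$, the residue theorem gives the N\"orlund--Rice formula
\begin{equation}\label{eq:rice}
 \widehat F_n=\frac1{2\pi\mathrm i}\int_{(1/4)}F(z)\frac{(a)_n}{(a-z)_{n+1}}\dd z,\qquad
 \frac{(a)_n}{(a-z)_{n+1}}=\frac{(a)_n}{n!}\int_0^1t^{a-z-1}(1-t)^n\dd t.
\end{equation}
The kernel is $O(n^{-3/4})$ uniformly on the line of integration. Therefore
\begin{equation}\label{eq:l2}
 \|\widehat F\|_{\ell^2}\le C\int_{\mathbb R}|F(1/4+\mathrm it)|\dd t.
\end{equation}

\subsection{An exponentially large pairing}
Fix an integer $L\ge b+2$. For $\varepsilon>0$ define the admissible functions
\[
 E(z)=(1+\varepsilon z)^{-L},\qquad u(z)=\frac{E(z)}{f(z)},\qquad v(z)=E(z)\overline{f(\bar z)}.
\]
They satisfy
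\begin{equation}\label{eq:unimod}
 |u(\bar w)v(w)|=|E(w)|^2\le1\qquad(\re w>0).
\end{equation}

\begin{proposition}\label{prop:pairing}
For a suitable $\varepsilon>0$, the numbers $J_N=\sum_n(\widehat{u^N})_n(\widehat{v^N})_n$ satisfy $|J_N|\to\infty$.
\end{proposition}
\begin{proof}
\emph{Step 1: the choice of $\varepsilon$.}
Let $Z$ be the set of $z\ge a$ with $z\equiv\pm a\pmod1$. Since $|f(a)|>|f(a+1)|$, we have $|u(a+1)v(a)|>1$ for small $\varepsilon$. For distinct $z,z'\in Z$, each of the equations $|u(z)|=|u(z')|$ and $u'(z)=0$ holds for at most one $\varepsilon$. Choose a small $\varepsilon$ for which none of them holds.

Then $|u|$ attains its maximum over $Z$ at a unique point $z_*$. As $|v|$ is strictly decreasing on $(0,\infty)$, the pair $(z_*,a)$ is the unique maximizer of $|u(z)v(w)|$ on $Z\times Z$. The maximum $\Lambda$ exceeds $1$, and $z_*>a$ by \eqref{eq:unimod}.

\smallskip\noindent\emph{Step 2: an integral for the pairing.}
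Let $H(D)={}_2F_1(a,a;1;1-D)$. By \eqref{eq:rice}, for admissible $U$ and $V$,
\[
 \sum_n\widehat U_n\widehat V_n=\frac1{(2\pi\mathrm i)^2}\int_{(1/4)}\int_{(1/4)}U(z)V(w)
 \int_0^1\!\!\int_0^1t^{a-z-1}s^{a-w-1}H(t+s-ts)\dd s\dd t\dd z\dd w,
\]
with absolute convergence. Split the unit square along its diagonal. On the part $s<t$ substitute $s=t\rho$ and $\omega=z+w$, and treat the other part symmetrically. The pairing becomes $I(U,V)+I(V,U)$, where
\begin{align*}
 I(U,V)&=\frac1{(2\pi\mathrm i)^2}\int_{(1/4)}\int_{(1/2)}U(\omega-w)V(w)\chi(w,\omega)\dd\omega\dd w,\\
 \chi(w,\omega)&=\int_0^1\!\!\int_0^1\rho^{a-w-1}t^{-\omega-1}h(t,\rho)\dd\rho\dd t,\qquad
 h(t,\rho)=t^{2a}H\bigl(t(1+\rho-t\rho)\bigr).
\end{align*}

The function $H$ is analytic on $(0,1]$. Near $0$ it has the form $H_1(D)+D^{1-2a}H_2(D)+H_3(D)\log D$ with $H_1,H_2,H_3$ analytic \cite[\S\S15.8, 15.10]{DLMF}. Since $1\le1+\rho-t\rho\le2$, there is an asymptotic expansion
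\begin{equation}\label{eq:expansion}
 h(t,\rho)\sim\sum_{\lambda\in\Omega}t^\lambda\bigl(h_\lambda(\rho)+h^*_\lambda(\rho)\log t\bigr)\qquad(t\downarrow0),\qquad
 \Omega=\NN\cup(2a+\NN_0).
\end{equation}
It is uniform in $\rho\in[0,1]$, and its coefficients are analytic on $[0,1]$. Gauss's sum gives
\[
 \int_0^1t^{-\omega-1}h(t,0)\dd t=\frac{\Gamma(2a-\omega)\Gamma(1-\omega)}{\Gamma(a+1-\omega)^2}\qquad(\re\omega<1).
\]
Because $a$ is not an integer, the right side has a pole at every point of $\Omega$. Hence
\begin{equation}\label{eq:nonzero}
 \bigl(h_\lambda(0),h_\lambda^*(0)\bigr)\ne(0,0)\qquad(\lambda\in\Omega).
\end{equation}

\smallskip\noindent\emph{Step 3: moving the contours.}
Choose $K>z_*+a$, $K\notin\Omega$, so large that
\[
 |u(z)v(w)|\le1\quad\text{and}\quad|v(z)u(w)|\le1\qquad(\re z=K-1/4,\ \re w=1/4).
\]
By \eqref{eq:expansion}, $\chi$ continues meromorphically in $\omega$. Away from its poles it is bounded in vertical strips, uniformly for $\re w=1/4$. Move the $\omega$-line in $I(u^N,v^N)$ to $\re\omega=K$. The new double integral is $O(1)$ as $N\to\infty$. With $U=u^N$ and $V=v^N$, each $\lambda\in\Omega$ with $\lambda<K$ contributes
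\begin{equation}\label{eq:line}
 \frac1{2\pi\mathrm i}\int_{(1/4)}V(w)\bigl(U(\lambda-w)m_\lambda(w)+U'(\lambda-w)m^*_\lambda(w)\bigr)\dd w.
\end{equation}
Here $m_\lambda(w)=\int_0^1\rho^{a-w-1}h_\lambda(\rho)\dd\rho$, and $m_\lambda^*$ is defined in the same way from $h_\lambda^*$. These functions continue meromorphically, with at most simple poles in $a+\NN_0$, and are bounded in vertical strips away from the poles. Their residues at $a$ are $-h_\lambda(0)$ and $-h^*_\lambda(0)$.

Now move the line in \eqref{eq:line} to $\re w=\lambda/2+\eta$. Here $0<\eta<1/4$ is so small that none of the finitely many intervals $(\lambda/2,\lambda/2+\eta]$ meets $a+\NN_0$. On $\re w=\lambda/2$ one has $\lambda-w=\bar w$. The functions $u,v,u',v'$ are bounded for $\re z\ge1/4$, so \eqref{eq:unimod} gives $|u(\lambda-w)v(w)|\le1+C\eta$ on the new line, with $C$ independent of $\eta$. The integral along that line is therefore $O(N(1+C\eta)^N)$. Take $\eta$ so small that $1+C\eta<\Lambda$.

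The residues crossed form a finite sum of terms
\[
 (c+c'N)\bigl(u(z)v(w)\bigr)^N,\qquad z,w\in Z,\quad z\ge w,
\]
with $c,c'$ independent of $N$. The same argument applies to $I(v^N,u^N)$, and gives terms of this form with $z\le w$.

\smallskip\noindent\emph{Step 4: the dominant term.}
Since $z_*>a$, the pair $(z_*,a)$ occurs exactly once. It comes from $I(u^N,v^N)$, with $\lambda=z_*+a\in\Omega$ and the pole $w=a$. All other terms are $o(\Lambda^N)$. Thus
\[
 J_N=\Bigl(h_\lambda(0)+N\,h_\lambda^*(0)\frac{u'(z_*)}{u(z_*)}\Bigr)\bigl(u(z_*)v(a)\bigr)^N+o(\Lambda^N).
\]
By \eqref{eq:nonzero} and $u'(z_*)\ne0$, the first factor is bounded away from zero for large $N$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $\alpha>0$ be a noninteger. Put $x=\widehat{u^N}$ and $y=\widehat{E^N}$. By \eqref{eq:mult}, $M^Nx=y$, and $M^Ny$ is the entrywise conjugate of $\widehat{v^N}$. If $M^N$ is hyponormal, then
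\[
 |J_N|=|\langle x,M^Ny\rangle|\le\|M^{*N}x\|\,\|y\|\le\|M^Nx\|\,\|y\|=\|y\|^2.
\]
Since $|E|\le1$ in the right half-plane, \eqref{eq:l2} bounds $\|y\|$ independently of $N$. By Proposition~\ref{prop:pairing}, only finitely many powers can be hyponormal. All powers of a subnormal operator are hyponormal, so $M$ is not subnormal.

For $-1<\alpha<0$, subnormality is excluded by Theorem~\ref{thm:main}. Finally, the algebraic identity \eqref{eq:mult} also holds for $a=1$, where it says that $M_{0,\beta}$ is the Hausdorff matrix with diagonal $(f(n+1))_{n\ge0}$. It is bounded, and hence subnormal by \cite[Theorem 2]{Sh}. For $\alpha\in\NN$, equation \eqref{eq:shift} identifies $M_{\alpha,\beta}$ with the restriction of $M_{0,\beta}$ to an invariant subspace. It is therefore subnormal as well.
\end{proof}

\end{document}
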